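\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\Gh}{\widehat G}
\newcommand{\Hh}{\widehat H}
\newcommand{\Ld}[1]{{}_{#1}\Lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Short proofs for model sets]{Short proofs of sampling, interpolation\\ and duality for model sets}
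\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the Matei--Meyer theorem on stable sampling and stable interpolation by simple model sets, in the general form due to Richard and Schumacher. It uses neither the duality between sampling and interpolation nor the density theorems of Beurling and Kahane. Jensen's formula yields completeness of exponentials, and for model sets completeness turns into stability by the triangle inequality. We also derive the duality theorem from a single Parseval identity, with exact constants and without countability assumptions. One half of that theorem needs a closure of the window which its original statement omits, as we show by example.
\end{abstract}

\subjclass[2020]{43A25 (primary), 42C15, 52C23 (secondary)}
\keywords{sampling, interpolation, model set, completeness, duality}

\maketitle

\section{Background and plan}

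A simple model set is stable sampling for every compact spectrum of measure less than its density, whatever the shape of the spectrum. Matei and Meyer \cite{MM} deduced this from a duality between sampling and interpolation. Richard and Schumacher refined both the theorem and the duality for locally compact abelian (LCA) groups \cite[Thm.~1.9, Thm.~7.1]{RS}. We give short proofs of these two results. Neither proof depends on the other.

\subsection{Function spaces}

All groups are LCA and are written additively, including dual groups. Haar measures are denoted by $\theta$, and those on $G$ and $\Gh$ are matched so that Plancherel's theorem holds. We write $\widehat f(\xi)=\int f(x)\overline{\xi(x)}\dd x$ for the Fourier transform and $\check g(x)=\int g(\xi)\xi(x)\dd\xi$ for its inverse. On $\R$ we use Lebesgue measure and the characters $y\mapsto e^{2\pi i\eta y}$. Unmarked norms are $L^2$ or $\ell^2$ norms.

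For relatively compact measurable $K\subset\Gh$ put
\[
\PW_K=\{f\in L^2(G):\widehat f=0\text{ a.e.\ on }K^c\},\qquad
\CS_K=\{f\in L^1(G):\widehat f=0\text{ on }K^c\}\subset\PW_K .
\]
We always take the continuous representative of $f\in\PW_K$.

\subsection{Stable sampling and stable interpolation}

For a finitely supported sequence $c$ on a set $\Lambda\subset G$, let $f_c(\xi)=\sum_{x\in\Lambda}c_x\overline{\xi(x)}$.

\begin{defi}[Stability]
A uniformly discrete set $\Lambda\subset G$ is \emph{stable sampling} for $\PW_K$, or for $\CS_K$, if the norms $\|f\|_{\ell^2(\Lambda)}$ and $\|f\|$ are equivalent on that space. It is \emph{stable interpolating} for $\PW_K$ if the norms $\|f_c\|_{L^2(K)}$ and $\|c\|$ are equivalent on the finitely supported sequences.
\end{defi}

The upper bounds are automatic, see Lemma~\ref{lem:upper}. The lower sampling bound survives if $\Lambda$ is enlarged or $K$ is reduced. The lower interpolation bound survives if $\Lambda$ is reduced or $K$ is enlarged.

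\subsection{Simple model sets near the critical density}

By Landau's theorem \cite{L,GKS}, sampling requires density at least $\theta(K)$, and interpolation requires density at most $\theta(K)$. Universal sets, for which the strict inequalities suffice under topological conditions on $K$, were first constructed by Olevskii and Ulanovskii \cite{OU}. The following theorem is \cite[Thm.~1.9]{RS}, which extends \cite{MM} and \cite{AACM}. The model set $\Lambda_I$ and its Banach density $\cD(\Lambda_I)$ are defined in Section~\ref{sec:ms}.

\begin{theorem}[Sampling and interpolation by simple model sets]\label{thm:simple}
Let $(G,\R,\cL)$ be a complete cut-and-project scheme with $G$ $\sigma$-compact. Let $I\subset\R$ be a bounded nonempty interval, and let $K\subset\Gh$ be relatively compact and measurable.
\begin{itemize}
\item[(i)] If $\cD(\Lambda_I)>\theta(\cl K)$, then $\Lambda_I$ is stable sampling for $\PW_K$.
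\item[(ii)] If $\cD(\Lambda_I)<\theta(\inn K)$, then $\Lambda_I$ is stable interpolating for $\PW_K$.
\end{itemize}
\end{theorem}

The proofs in \cite{MM,AACM,RS}, and the account in \cite{GL}, have three ingredients. An equidistribution formula gives the duality, the duality moves the problem to the line, and there one applies the theorems of Beurling and Kahane \cite{B,K} on stable sampling and interpolation for an interval. Meyer \cite{M18} gave another reduction to the line, which we know only from its description in \cite{RS}.

We prove no stability result on the line. The reason none is needed is that a model set is almost closed under addition. A single approximation of a character can therefore be reused at every point of a model set with small window, and completeness implies stability after an arbitrarily small enlargement (Proposition~\ref{prop:stable}). Completeness, in turn, needs only Jensen's formula. Apart from that formula, we use only basic functional analysis and Fourier analysis on LCA groups.

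\begin{remark}[Related arguments]
Looking at the dual model set on the line is the idea of Matei and Meyer. Deducing stability from uniqueness goes back to Beurling \cite{B}, who used balayage and all weak limits of translates of the given set. Lemma~\ref{lem:jensen} is classical; see \cite{Y} and \cite{MP} for stronger results. Closest to our Proposition~\ref{prop:complete} is recent work of Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT}. They apply Jensen's formula to a Cauchy transform in order to prove completeness in $L^p(S)$, $p<\infty$, for certain cut-and-project sets on the line and arbitrary measurable $S$ of subcritical measure. Their theorems do not concern stability. We have not found Proposition~\ref{prop:stable} in the literature.
\end{remark}

\subsection{Outline}

Section~\ref{sec:ms} fixes notation and proves two standard estimates. Section~\ref{sec:complete} treats completeness, and Section~\ref{sec:stable} passes to stability and proves Theorem~\ref{thm:simple}. Section~\ref{sec:dual} proves the duality theorem. Part (i) of \cite[Thm.~7.1]{RS} is false for general measurable windows. We give a counterexample there and prove the statement with the window replaced by its closure. Part (ii) is proved as stated.

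\section{Model sets}\label{sec:ms}

\subsection{Cut-and-project schemes}

A \emph{complete cut-and-project scheme} $(G,H,\cL)$ consists of a discrete cocompact subgroup $\cL\subset G\times H$ which projects injectively and densely to both factors. We fix such a scheme and write $\rho$ for the reciprocal covolume of $\cL$. By Pontryagin duality, the annihilator $\cL_0\subset\Gh\times\Hh$ is again such a lattice, with reciprocal covolume $1/\rho$, see \cite{M72,Mo}. Points of $\cL$ are written $\ell=(x,y)$ and points of $\cL_0$ are written $\gamma=(\chi,\eta)$. Each coordinate determines its partner, and
\begin{equation}\label{eq:ann}
\chi(x)\,\eta(y)=1 .
\end{equation}
Relatively compact \emph{windows} $W\subset H$ and $K\subset\Gh$ define the sets
\[
\Lambda_W=\{x:(x,y)\in\cL,\ y\in W\}\subset G,\qquad
\Ld K=\{\eta:(\chi,\eta)\in\cL_0,\ \chi\in K\}\subset\Hh .
\]
The second is an instance of the first for the dual scheme $(\Hh,\Gh,\cL_0)$, so the lemmas below apply to both. Clearly $\Lambda_W\pm\Lambda_{W'}\subset\Lambda_{W\pm W'}$.

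The compact group $\T=(\Gh\times\Hh)/\cL_0$ has dual group $\cL$, and we give it total mass one. For integrable $\Phi$ on $\Gh\times\Hh$, Weil's formula \cite{ReS} reads
\begin{equation}\label{eq:weil}
\rho\int_\T\sum_{\gamma\in\cL_0}\Phi(\zeta+\gamma)\dd\zeta=\int_{\Gh\times\Hh}\Phi(\zeta)\dd\zeta .
\end{equation}
Applied to $\Phi(\zeta)\zeta(\ell)$, it shows that the \emph{periodization} $\sum_\gamma\Phi(\cdot+\gamma)$ has the Fourier coefficients $\rho^{-1}\check\Phi(\ell)$, $\ell\in\cL$.

The letters $U$ and $C$ always denote open, symmetric, relatively compact zero neighborhoods. One should think of $U$ as small and of $C$ as large.

\subsection{Upper bounds}

\begin{lemma}[Upper bounds]\label{lem:upper}
Let $W\subset H$ and $K\subset\Gh$ be relatively compact, with $K$ measurable. The sets $\Lambda=\Lambda_{W+t}$, $t\in H$, are uniformly discrete, and there is a constant $B$ independent of $t$ such that
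\[
\|f_c\|_{L^2(K)}\le B\|c\|,\qquad \|f\|_{\ell^2(\Lambda)}\le B\|f\|
\]
for all finitely supported $c$ on $\Lambda$ and all $f\in\PW_K$.
\end{lemma}

\begin{proof}
The set $\Lambda_{W-W}\supset\Lambda-\Lambda$ is locally finite. Choose a compact zero neighborhood $V\subset G$ such that $V-V$ contains no nonzero point of it, and such that $\re\xi\ge1/2$ on $V$ for all $\xi\in K$. The sets $x+V$, $x\in\Lambda$, are disjoint, and $|\widehat{\mathbf 1_V}|\ge\theta(V)/2$ on $K$. Hence
\[
\theta(V)\|c\|^2=\Bigl\|\sum_x c_x\mathbf 1_{x+V}\Bigr\|^2=\|\widehat{\mathbf 1_V}f_c\|^2\ge\tfrac14\theta(V)^2\|f_c\|_{L^2(K)}^2 .
\]
The second bound follows from the first, since $\sum_x f(x)\overline{c_x}=\int_K\widehat f\,\overline{f_c}$.
\end{proof}

\subsection{Counting points}

\begin{lemma}[Counting]\label{lem:count}
For every $U\subset H$ there is $C\subset G$ with $\cL+(C\times U)=G\times H$. For all relatively compact measurable $V\subset G$ and $W\subset H$ we then have
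\[
\card(\Lambda_W\cap V)\le\rho\,\theta(V+C)\,\theta(W+U),\qquad
\card(\Lambda_{W+U}\cap(V+C))\ge\rho\,\theta(V)\,\theta(W).
\]
\end{lemma}

\begin{proof}
As $\cL$ projects densely to $H$, the open sets $\cL+(C\times U)$ exhaust $G\times H$ when $C$ grows. By cocompactness, one of them is all of $G\times H$. Put $N=C\times U$ and $E=V\times W$. Each coset of $\cL$ has the form $z+\cL$ with $z\in N$, so
\[
\card(\cL\cap E)\le\card((z+\cL)\cap(E+N)),\qquad
\card(\cL\cap(E+N))\ge\card((z+\cL)\cap E).
\]
Average over the cosets, using Weil's formula for $\cL$.
\end{proof}

Let now $H=\R$, and put $n_K(r)=\card(\Ld K\cap[-r,r])$. For compact $K$ and any $U\subset\Gh$, the lemma applied to the dual scheme gives
\begin{equation}\label{eq:dens}
\limsup_{r\to\infty}\frac{n_{K+U}(r)}{2r}\le\frac{\theta(K+U+U)}{\rho},\qquad
\liminf_{r\to\infty}\frac{n_{K+U}(r)}{2r}\ge\frac{\theta(K)}{\rho}.
\end{equation}

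The Banach density $\cD(\Lambda)$ is the limit of $\card(\Lambda\cap(A_n+s))/\theta(A_n)$, uniform in $s\in G$, along a van Hove sequence of compact sets $A_n$. Such a sequence satisfies $\theta((A_n+C)\cap(A_n^c+C))=o(\theta(A_n))$ for every $C$. Use the first inequality of the lemma with $V=A_n+s$ and $W=I$. Use the second with $V=\{v:v+C\subset A_n+s\}$ and a slightly shorter interval $W$. Letting $U$ shrink, we recover the well-known formula
\begin{equation}\label{eq:D}
\cD(\Lambda_I)=\rho\,|I| .
\end{equation}

\section{Completeness of exponentials}\label{sec:complete}

For $x\in G$ let $e_x(\xi)=\xi(x)$, and put $E(\Lambda)=\{e_x:x\in\Lambda\}$. For compact $K\subset\Gh$, we call $E(\Lambda)$ \emph{complete} in $C(K)$ if its span is dense in the supremum norm. Equivalently, no nonzero complex Radon measure on $K$ annihilates $E(\Lambda)$. In this section $H=\R$.

\subsection{Jensen's formula on the line}

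\begin{lemma}[Uniqueness on the line]\label{lem:jensen}
Let $\Gamma\subset\R$ be uniformly discrete, let $n(r)=\card(\Gamma\cap[-r,r])$, and let $J$ be a compact interval.
\begin{itemize}
\item[(a)] If $\liminf n(r)/2r>|J|$, then $E(\Gamma)$ is complete in $C(J)$.
\item[(b)] If $\limsup n(r)/2r<|J|$, and if $a\in\ell^1(\Gamma)$ is such that $p(y)=\sum_\eta a_\eta e^{-2\pi i\eta y}$ vanishes on $J$, then $a=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Shifting $J$ multiplies each exponential by a unimodular constant, so we may take $J=[-b,b]$. For a meromorphic function $F\not\equiv0$, let $m(r)$ be the mean of $\log|F|$ over the circle $|z|=r$. Jensen's formula states that
\[
m(r)=m(1)+\int_1^r\frac{n_0(t)-n_\infty(t)}{t}\dd t ,
\]
where $n_0(t)$ and $n_\infty(t)$ count the zeros and the poles in $|z|\le t$. The mean of $2\pi b\,|\im z|$ over the same circle is $2r|J|$.

(a) Let the measure $\mu$ on $J$ annihilate $E(\Gamma)$. The entire function $F(z)=\int e^{2\pi izy}\dd\mu(y)$ vanishes on $\Gamma$ and satisfies $|F(z)|\le|\mu|(J)\,e^{2\pi b|\im z|}$. If $F\not\equiv0$, this bound gives $m(r)\le2r|J|+O(1)$, whereas Jensen's formula gives $\liminf m(r)/2r>|J|$. So $F\equiv0$ and $\mu=0$.

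(b) The function $F(z)=\sum_\eta a_\eta/(z-\eta)$ has at most simple poles, all in $\Gamma$. For $\pm\im z>0$ we have
\[
F(z)=-2\pi i\int_0^{\pm\infty}e^{2\pi izy}p(y)\dd y,\qquad\text{hence}\qquad
|F(z)|\le\|a\|_1\frac{e^{-2\pi b|\im z|}}{|\im z|} .
\]
If $F\not\equiv0$, this bound gives $m(r)\le-2r|J|+O(1)$, since $\log|\sin|$ is integrable. But Jensen's formula gives $\liminf m(r)/2r>-|J|$. So $F\equiv0$, and its residues $a_\eta$ vanish.
\end{proof}

\subsection{Completeness of simple model sets}

\begin{prop}[Completeness]\label{prop:complete}
Let $J\subset\R$ be a compact interval, and let $K\subset\Gh$ be compact with $\theta(K)<\rho|J|$. Then $E(\Lambda_J)$ is complete in $C(K)$.
\end{prop}

\begin{proof}
Choose $U\subset\Gh$, $\delta>0$ and a compact interval $J'$ such that $J'+[-\delta,\delta]\subset J$ and $\theta(K+U+U)<\rho|J'|$. Let $\mu$ be a measure on $K$ with $\check\mu=0$ on $\Lambda_J$. Take any $\phi\in C_c(\Gh)$ supported in $U$ and any smooth $\psi$ supported in $[-\delta,\delta]$. Then $g=\mu*\phi$ is continuous and supported in $K+U$. For $w\in J'$ consider
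\[
\Phi(\xi,\omega)=g(\xi)\,\widehat\psi(\omega)\,e^{-2\pi i\omega w},\qquad
\check\Phi(x,y)=\check\mu(x)\,\check\phi(x)\,\psi(y-w).
\]
At a point $(x,y)\in\cL$, the factor $\check\mu(x)$ vanishes if $y\in J$, and the factor $\psi(y-w)$ vanishes otherwise. So all Fourier coefficients of the periodization of $\Phi$ are zero. The periodization converges locally uniformly, because $\widehat\psi$ decays rapidly and $\Ld{K'}$ is uniformly discrete for every compact $K'$. It is therefore continuous, and thus identically zero. Evaluating it at the origin gives
\[
\sum_{\eta\in\Ld{K+U}}g(\chi)\,\widehat\psi(\eta)\,e^{-2\pi i\eta w}=0\qquad(w\in J').
\]
By \eqref{eq:dens} and Lemma~\ref{lem:jensen}(b), all coefficients $g(\chi)\widehat\psi(\eta)$ vanish. Since $\psi$ is arbitrary, $g$ vanishes on the dense projection of $\cL_0$. Hence $\mu*\phi=0$, and since $\phi$ is arbitrary, $\mu=0$.
\end{proof}

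\section{Stable sampling and stable interpolation}\label{sec:stable}

\subsection{Completeness implies stability}

Here $H$ is arbitrary. Suppose that $E(\Lambda)$ is complete in $C(K)$, and fix $C\subset G$ and $\eps>0$. Then there is a constant $M$ such that every $s\in C$ admits a finite expansion
\begin{equation}\label{eq:approx}
e_s=\sum_{x\in\Lambda}a_xe_x+r\quad\text{on }K,\qquad\sum_x|a_x|\le M,\qquad\sup_K|r|\le\eps .
\end{equation}
Indeed, $s\mapsto e_s|_K$ is continuous. So $\{e_s|_K:s\in C\}$ is totally bounded in the supremum norm, and finitely many approximating sums serve for all $s\in C$.

\begin{prop}[From completeness to stability]\label{prop:stable}
Let $W\subset H$ and $K\subset\Gh$ be relatively compact.
\begin{itemize}
\item[(i)] If $K$ is compact and $E(\Lambda_W)$ is complete in $C(K)$, then $\Lambda_{W+U}$ is stable sampling for $\PW_K$, for every $U\subset H$.
\item[(ii)] If $W$ is compact and $E(\Ld K)$ is complete in $C(W)$, then $\Lambda_W$ is stable interpolating for $\PW_{K+U}$, for every $U\subset\Gh$.
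\end{itemize}
\end{prop}

\begin{proof}[Proof of (i)]
Take $C$ from Lemma~\ref{lem:count}, so that $\Lambda_U+C=G$. Take $B$ from Lemma~\ref{lem:upper} for the window $U$ and the spectrum $K$. Every $f\in\PW_K$ satisfies
\[
\|f\|^2\le\int_C\|f(s+\cdot)\|_{\ell^2(\Lambda_U)}^2\dd s .
\]
For $s\in C$, multiply \eqref{eq:approx} with $\Lambda=\Lambda_W$ by $\widehat f$ and invert the Fourier transform. This gives $f(s+\cdot)=\sum_xa_xf(x+\cdot)+g$, where $g\in\PW_K$ and $\|g\|\le\eps\|f\|$. Since $\Lambda_W+\Lambda_U\subset\Lambda_{W+U}$, the triangle inequality in $\ell^2(\Lambda_U)$ yields
\[
\|f\|\le\theta(C)^{1/2}\bigl(M\|f\|_{\ell^2(\Lambda_{W+U})}+\eps B\|f\|\bigr).
\]
Neither $B$ nor $C$ depends on $\eps$. For small $\eps$ the last term is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma~\ref{lem:count} for the dual scheme, there is $C\subset\Hh$ such that $U\times C$ maps onto $\T$. Take $B$ from Lemma~\ref{lem:upper} for the window $W$ and the spectrum $U$. For finitely supported $c$ on $\Lambda_W$ put
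\[
P(\xi,\omega)=\sum_{x\in\Lambda_W}c_x\,\overline{\xi(x)}\,\omega(y).
\]
Then $P(\xi,-\omega)$ is a trigonometric polynomial on $\T$ with coefficients $c_x$. Parseval's identity and \eqref{eq:weil} give
\[
\rho\|c\|^2\le\int_C\|P(\cdot,\omega)\|_{L^2(U)}^2\dd\omega .
\]
By \eqref{eq:ann} we have $P(\xi,\eta)=f_c(\xi+\chi)$ for $(\chi,\eta)\in\cL_0$. For $\omega\in C$, write $e_\omega=\sum_{\eta\in\Ld K}a_\eta e_\eta+r$ on $W$ as in \eqref{eq:approx}. This gives $P(\cdot,\omega)=\sum_\eta a_\eta f_c(\cdot+\chi)+f_{c'}$, where $c'_x=r(y)c_x$ and so $\|c'\|\le\eps\|c\|$. Every $\chi$ in this sum lies in $K$, so the triangle inequality in $L^2(U)$ yields
\[
\rho^{1/2}\|c\|\le\theta(C)^{1/2}\bigl(M\|f_c\|_{L^2(K+U)}+\eps B\|c\|\bigr).
\]
Again the last term is absorbed for small $\eps$.
\end{proof}

\subsection{Simple model sets}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Recall from \eqref{eq:D} that $\cD(\Lambda_I)=\rho|I|$.

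(i) Choose a compact interval $J$ and $U\subset\R$ with $\theta(\cl K)<\rho|J|$ and $J+U\subset I$. By Proposition~\ref{prop:complete}, $E(\Lambda_J)$ is complete in $C(\cl K)$. By Proposition~\ref{prop:stable}(i), $\Lambda_{J+U}$ is stable sampling for $\PW_{\cl K}$. Hence $\Lambda_I$ is stable sampling for $\PW_K$.

(ii) Choose a compact $K_1\subset\inn K$ with $\theta(K_1)>\rho|I|$, and $U\subset\Gh$ with $K_1+U+U\subset K$. By \eqref{eq:dens} and Lemma~\ref{lem:jensen}(a), $E(\Ld{K_1+U})$ is complete in $C(\cl I)$. By Proposition~\ref{prop:stable}(ii), $\Lambda_{\cl I}$ is stable interpolating for $\PW_{K_1+U+U}$. Hence $\Lambda_I$ is stable interpolating for $\PW_K$.
\end{proof}

\section{The duality theorem}\label{sec:dual}

\subsection{Statement and discussion}

In this section $G$ and $H$ are arbitrary LCA groups. For a compact window and an open spectrum, the duality is an equivalence.

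\begin{theorem}[Duality with exact constants]\label{thm:dual}
Let $(G,H,\cL)$ be a complete cut-and-project scheme. Let $W\subset H$ be compact, let $K\subset\Gh$ be open and relatively compact, and let $A>0$. The following are equivalent.
\begin{itemize}
\item[(S)] $\|f\|_{\ell^2(\Lambda_W)}^2\ge\rho A\|f\|^2$ for all $f\in\PW_K$.
\item[(I)] $\|f_c\|_{L^2(W)}^2\ge A\|c\|^2$ for all finitely supported $c$ on $\Ld K$.
\end{itemize}
\end{theorem}

The formulation of \cite[Thm.~7.1]{RS} follows, without its assumptions that $G$ be $\sigma$-compact or $H$ metrizable.

\begin{cor}[Duality for measurable sets]\label{cor:dual}
Let $W\subset H$ and $K\subset\Gh$ be relatively compact and measurable.
\begin{itemize}
\item[(i)] Let $K'$ be a relatively compact measurable neighborhood of $K$. If $\Lambda_W$ is stable sampling for $\CS_{K'}$, then $\Ld K$ is stable interpolating for $\PW_{\cl W}$. This space equals $\PW_W$ if $\theta(\cl W\setminus W)=0$, in particular if $W$ is closed or Riemann measurable.
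\item[(ii)] If $\Ld K$ is stable interpolating for $\PW_W$, then $\Lambda_{\cl W}$ is stable sampling for $\CS_K$.
\end{itemize}
\end{cor}

\begin{proof}
Integrable functions have continuous transforms, so $\CS_K\subset\PW_{\inn K}$. This subspace is dense. Indeed, convolutions $\phi*\psi$ of $C_c$ functions, supported in $\inn K$, are dense in $L^2(\inn K)$, and $\check\phi\check\psi\in L^1(G)$. By Lemma~\ref{lem:upper}, stable sampling for $\CS_K$ is thus the same as stable sampling for $\PW_{\inn K}$. Now apply Theorem~\ref{thm:dual} to $\cl W$ and $\inn K'\supset K$ for (i), and to $\cl W$ and $\inn K$ for (ii).
\end{proof}

\begin{remark}[The closure in (i) is needed]
In \cite[Thm.~7.1(i)]{RS} the conclusion is stated with $\PW_W$ for every relatively compact measurable $W$. For a counterexample take $G=H=\R$, $K=[-1,1]$ and $K'=[-2,2]$. By Theorem~\ref{thm:simple}, $\Lambda_I$ is stable sampling for $\PW_{K'}$ if $I$ is a long interval. Let $W$ be the countable set of those $y\in I$ which lie in the projection of $\cL$. Then $\Lambda_W=\Lambda_I$, so the hypothesis holds. But $\theta(W)=0$ and $0\in\Ld K$, so $\Ld K$ is not stable interpolating for $\PW_W$. The proof in \cite{RS} approximates $W$ in measure by Riemann measurable supersets, which is possible only if $\theta(\cl W\setminus W)=0$.
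\end{remark}

\begin{remark}[Comparison of proofs]
The arguments in \cite{MM,KL,GL,AACM,RS} treat each direction by a limit along concentrating test functions, evaluated by equidistribution. In \cite{RS} this involves Fourier--Bohr coefficients and diffraction measures. We keep the test functions of Matei and Meyer, but we average over $\T$ instead of taking a limit. Both directions then come from one identity. Decomposing a quadratic form into fibers in two ways is a familiar device, which also underlies Ron--Shen duality \cite{RoS} and Aubry duality \cite{GJLS}.
\end{remark}

\subsection{Proof of the duality theorem}

For $f\in\PW_K$, $t\in H$ and finitely supported $c$ on $\cL_0$ define
\[
S(f,t)=\sum_{x\in\Lambda_{W+t}}|f(x)|^2-\rho A\|f\|^2,\qquad
Q(c)=\int_W\Bigl|\sum_{\gamma\in\cL_0}c_\gamma\,\overline{\eta(w)}\Bigr|^2\dd w-A\|c\|^2 .
\]
Thus (S) says that $S(f,0)\ge0$, and (I) says that $Q(c)\ge0$ whenever $c$ is supported in $K\times\Hh$.

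The function $S(f,\cdot)$ is bounded by Lemma~\ref{lem:upper}. It is also upper semicontinuous. Indeed, each term of $\sum_{\cL}\mathbf 1_W(y-t)|f(x)|^2$ is upper semicontinuous in $t$ because $W$ is closed, and the series converges locally uniformly by the same lemma.

Let $\Phi$ be continuous with compact support in $K\times\Hh$, and put $F=\check\Phi$. Its slices $F_t=F(\cdot,t)$ belong to $\PW_K$. For $\zeta\in\Gh\times\Hh$, the sequence $\Phi_\zeta=(\Phi(\zeta+\gamma))_{\gamma\in\cL_0}$ is finitely supported. Since $Q$ is invariant under shifts of $c$, the map $\zeta\mapsto Q(\Phi_\zeta)$ is a continuous function on $\T$.

\begin{lemma}[Averaged duality]
For every such $\Phi$,
\begin{equation}\label{eq:key}
\int_HS(F_t,t)\dd t=\rho^2\int_\T Q(\Phi_\zeta)\dd\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The terms containing $A$ agree, since $\|F\|^2=\|\Phi\|^2=\rho\int_\T\|\Phi_\zeta\|^2\dd\zeta$ by \eqref{eq:weil}. For $w\in W$, the periodization of $\Phi(\xi,\omega)\overline{\omega(w)}$ has the Fourier coefficients $\rho^{-1}F(x,y-w)$. So Parseval's identity on $\T$ gives
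\[
\sum_{(x,y)\in\cL}|F(x,y-w)|^2=\rho^2\int_\T\Bigl|\sum_{\gamma\in\cL_0}\Phi(\zeta+\gamma)\,\overline{\eta(w)}\Bigr|^2\dd\zeta .
\]
Integrate over $w\in W$, and substitute $t=y-w$ in each term on the left. The condition $w\in W$ becomes $y\in W+t$, and \eqref{eq:key} follows. Only countably many terms occur, since $F\in C_0(G\times H)$ vanishes outside a $\sigma$-compact set.
\end{proof}

\begin{proof}[Proof that (I) implies (S)]
Let $\widehat f\in C_c(\Gh)$ be supported in $K$, let $\widehat u\in C_c(\Hh)$, and take $\Phi(\xi,\omega)=\widehat f(\xi)\widehat u(\omega)$. By (I) we have $Q(\Phi_\zeta)\ge0$ for $\zeta\in\{0\}\times\Hh$. These points are dense in $\T$, as $\cL_0$ projects densely to $\Gh$. So the right side of \eqref{eq:key} is nonnegative, that is,
\[
\int_HS(f,t)\,|u(t)|^2\dd t\ge0 .
\]
Since $S(f,\cdot)$ is bounded, this extends to all $u\in L^2(H)$. If $S(f,0)<0$, then $S(f,\cdot)<0$ on a compact zero neighborhood, whose indicator function gives a contradiction. Hence $S(f,0)\ge0$. The functions $f$ considered are dense in $\PW_K$ because $K$ is open, and Lemma~\ref{lem:upper} extends the inequality to the whole space.
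\end{proof}

\begin{proof}[Proof that (S) implies (I)]
Let $f\in\PW_K$. For $(x,y)\in\cL$ we have $\Lambda_{W+y}=\Lambda_W+x$, so $S(f,y)=S(f(x+\cdot),0)\ge0$. These $y$ are dense in $H$, so $S(f,t)\ge0$ for all $t$ by upper semicontinuity. Thus the left side of \eqref{eq:key} is nonnegative for every $\Phi$.

Let $c$ be finitely supported in $\cL_0\cap(K\times\Hh)$. Choose a nonzero $v\in C_c(\Gh\times\Hh)$ whose support $N$ is so close to zero that the sets $N+\gamma$, $\gamma\in\cL_0$, are disjoint, and lie in $K\times\Hh$ whenever $c_\gamma\ne0$. Take $\Phi=\sum_\gamma c_\gamma v(\cdot-\gamma)$. Then $\Phi_\zeta=v(\zeta)c$ for $\zeta\in N$, and $\Phi_\zeta=0$ for $\zeta\notin N+\cL_0$. By \eqref{eq:weil}, the right side of \eqref{eq:key} equals $\rho\|v\|^2Q(c)$. Hence $Q(c)\ge0$.
\end{proof}

\end{document}
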